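\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{IntroThm}{Theorem}
\theoremstyle{definition}
\newtheorem{Rem}[equation]{Remark}
\newtheorem{Not}[equation]{Notation}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Qb}{\overline{\mathbb Q}_2}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cS}{\mathcal S}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title[Dimension and number of prosaic varieties]{The Dimension and Number of Prosaic Abelian Varieties Bad at One Prime}
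\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A_{/\Q}$ be a simple semistable abelian variety of dimension $g$, bad only at an odd prime $p$, whose $2$-division field is a $2$-extension. Let $h_2$ be the $2$-part of the class number of $\Q(\sqrt{-p})$. Brumer and Kramer proved that $2g+2\le h_2$ when $\End A=\Z$.

With no hypothesis on endomorphisms, we show that $4g\le h_2$ unless $h_2-2g$ is a power of $2$. We also show that for each $p$ there are at most two such $A$ up to isogeny, which is best possible. The proofs combine a $2$-adic formula for Frobenius at $2$ with the Weil bound and P\'olya's rationality theorem. Their first step, that $A$ has real multiplication, extends to many pairs of bad primes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By work of Neumann \cite{Ne} and Setzer \cite{Se}, an elliptic curve of prime conductor $p$ with a rational point of order $2$ exists exactly when $p=17$ or $p-64$ is a square. Brumer and Kramer \cite{BK} took up the analogous question in higher dimension. They call an abelian variety $A_{/\Q}$ \emph{prosaic} when it is semistable, good at $2$, and $\Gal(\Q(A[2])/\Q)$ is a $2$-group. We are mainly concerned with the following situation:
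\begin{equation}\label{Hyp}
\fbox{\parbox{315pt}{$A$ is simple and prosaic of dimension $g$, with one bad prime $p$.}}
\end{equation}
Then $p\equiv1\bmod 8$ by \cite[Thm.~5.4]{BK}. Write $h_2$ for the $2$-part of the class number of $\Q(\sqrt{-p})$.

The main theorem of \cite{BK} assumes $g\ge2$ and $\End A=\Z$. It gives $2g+2\le h_2$, together with conditions on $p$ and on the $2$-torsion of an isogenous variety. The same conclusions are announced there for varieties with real multiplication. The number $h_2/2-1$ also appears, in the work of Calegari and Emerton \cite{CE}, as the rank of Mazur's $2$-adic Eisenstein Hecke algebra. A better bound must therefore use information that is not $2$-adic. We use the archimedean size of Frobenius at $2$.

In \S\ref{Input}, we recall the class field theory of \cite{BK} and prove a lemma on polynomials with roots in $[-\frac12,\frac72]$, using the square root device of Dimitrov \cite{Di}. The congruence modulo $4$ required by that lemma comes from a local computation in \S\ref{Local}.

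In \S\ref{Algebra}, we show that \eqref{Hyp} forces $F=\End A\otimes\Q$ to be a totally real field of degree $g$. In particular, $\End A=\Z$ only when $g=1$. If $\pi$ is the Frobenius endomorphism of $A$ modulo $2$, then $a=a(A)=\pi+2/\pi$ is an integer of $F$, and we give a $2$-adic formula for it. The two main results follow in \S\ref{OnePrime}.

\begin{IntroThm}\label{Main}
If $A$ satisfies \eqref{Hyp}, then $F$ is totally real of degree $g$ and exactly one of the following holds.
\begin{enumerate}[{\rm i)}]
\item $a=-1$ and $4g\le h_2$.
\item $a\neq-1$ and $2g=(1-2^{-k})h_2$ for some $k\ge1$. Then $a^2$ has degree $2^k-1$ over $\Q$. If $k=1$, then $a=1$. If $k=2$, then $\Q(a^2)$ is the cubic field of discriminant $148$.
\end{enumerate}
Moreover, $2$ is totally ramified in $F$, except possibly when $a=-1$ and $4g=h_2$.
\end{IntroThm}

Thus $4g\le h_2$ unless $g=2^s(2^k-1)$ and $h_2=2^{s+k+1}$, with $s\ge0$ and $k\ge2$. Only $O(\log^2x)$ integers $g\le x$ have this form. Some exception is unavoidable, since $J_0(41)$ is prosaic with $g=3$ and $h_2=8$.

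\begin{IntroThm}\label{Two}
For each prime $p$, the abelian varieties satisfying \eqref{Hyp}, of all dimensions together, form at most two isogeny classes. For $p=113$ there are two.
\end{IntroThm}

For comparison, the structure of the Eisenstein ideal \cite{Ma} bounds the number of such factors of $J_0(p)$ by $\ord_2(p-1)-2$.

With two bad primes, real multiplication is no longer automatic: \cite[\S6]{BK} contains prosaic surfaces with $\End A=\Z$ and conductor $pq$, where $p\equiv q\equiv1\bmod8$. In \S\ref{TwoPrimes}, we prove that it persists for many other pairs.

\begin{IntroThm}\label{Pair}
Let $p\ne q$ be primes satisfying one of the following:
\begin{enumerate}[{\rm a)}]
\item $p\equiv1\bmod4$, \ $q\equiv3\bmod4$ and $(q/p)=-1$;
\item $p\equiv7\bmod8$, \ $q\equiv\pm3\bmod8$ and $(q/p)=-1$;
\item $p\equiv3\bmod8$ and $q\equiv\pm3\bmod8$.
\end{enumerate}
Then every simple prosaic abelian variety with good reduction outside $pq$ has real multiplication and is an isogeny factor of $J_0(pq)$.
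\end{IntroThm}

We have not been able to decide whether $k\ge3$ occurs in Theorem \ref{Main}. If it does not, then the sharp bound is $8g\le3h_2$. Remark \ref{Open} explains the obstacle.

Endomorphisms and isogenies are over $\Q$. Write $G_\Q$ for the absolute Galois group and $\chi$ for the $2$-adic cyclotomic character. For each prime $\ell$, fix a decomposition group $\cD_\ell\subset G_\Q$ with inertia subgroup $\cI_\ell$. Normalize the valuation $v$ of $\Qb$ by $v(2)=1$. From now on, $O(t)$ denotes an element of $\Qb$ of valuation at least $t$.

\section{Input from class field theory and capacity}\label{Input}

Let $p\equiv1\bmod8$ and $K=\Q(\sqrt{-p})$. Then $m=h_2/2$ is a power of $2$ and $m\ge2$. Let $M$ be the maximal abelian $2$-extension of $K$ of conductor dividing $2$. We quote \cite[Prop.~2.3, Cor.~2.6, Prop.~3.10]{BK}.

\begin{prop}[Brumer--Kramer]\label{CFT}\
\begin{enumerate}[{\rm i)}]
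\item $\Gal(M/\Q)$ is dihedral and $\Gal(M/K)$ is cyclic of order $4m$. The largest subfield of $M$ abelian over $\Q$ is $\Q(i,\sqrt p)$.
\item At a prime over $2$, the decomposition and inertia subgroups of $\Gal(M/K)$ have orders $4$ and $2$. The residue degree over $\Q$ is $2$.
\item Let $\mathcal V$ be a commutative finite flat group scheme over $\Z[\frac1p]$ killed by $2$. If $\Q(\mathcal V)/\Q$ is a $2$-extension and $(\sigma-1)^2$ kills the points of $\mathcal V$ for all $\sigma\in\cI_p$, then $\Q(\mathcal V)\subseteq M$.
\end{enumerate}
\end{prop}

The following polynomials will describe Frobenius at $2$:
\begin{equation}\label{Theta}
\begin{split}
\Lambda(Z)&=Z+Z^2+Z^4+\dots+Z^{m/2},\\
\Theta(X)&=X^m\Lambda(1/X)=X^{m/2}+\dots+X^{m-1}.
\end{split}
\end{equation}

\begin{lem}\label{Power}
Let $t=\left(\begin{smallmatrix}1&X\\1&X+1\end{smallmatrix}\right)$ over $\F_2[X]$. Then the first row of $t^m$ is $(1+\Theta,\ X^m)$.
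\end{lem}

\begin{proof}
We claim that $t^m=X^{m-1}(t+1)+1+\Theta$. For $m=2$, this is the characteristic equation $t^2=Xt+1$. Doubling $m$ replaces $\Theta$ by $\Theta^2+X^{2m-1}$ modulo $2$, so the claim follows by repeated squaring.
\end{proof}

\begin{Not}
For a monic polynomial $P=\prod(X-\beta_i)$ over $\Z$ or $\Z_2$, put
$$
P^*(T)=\prod(1-\beta_iT)=1+\sum_{j\ge1}c_j(P)\,T^j.
$$
Call $P$ \emph{distinguished} if every $c_j(P)$ is even. For distinguished $P_1$ and $P_2$,
\begin{equation}\label{Add}
c_j(P_1P_2)\equiv c_j(P_1)+c_j(P_2)\pmod4.
\end{equation}
\end{Not}

We use the following case of P\'olya's theorem \cite{Po} (see also \cite[\S4]{Di}). A series in $\Z[[1/X]]$ is rational if it extends holomorphically to the complement in the Riemann sphere of a segment of length less than $4$.

\begin{lem}\label{Polya}
Let $P\in\Z[X]$ be distinguished, with all its roots in $[-\frac12,\frac72]$. Suppose that $4\mid c_j(P)$ for all $j\ge3$. Then each irreducible factor of $P$ other than $X$, $X-2$ and $X^2-4X+2$ has even multiplicity.
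\end{lem}

\begin{proof}
The roots of $X-2$ and $X^2-4X+2$ lie in the interval. Multiplying by these polynomials as needed, we may assume by \eqref{Add} that $P^*\equiv1\bmod4$. Since $\sqrt{1+4Y}$ is in $\Z[[Y]]$, the series
$$
\sqrt{P^*(1/X)}=\prod(1-\beta_i/X)^{1/2}
$$
has integer coefficients. It is holomorphic off the smallest segment containing $0$ and the $\beta_i$. That segment has length less than $4$, because $\frac72$ is not an algebraic integer. So the series is rational and $P^*$ is a square.
\end{proof}

\section{Some $2$-adic polynomials modulo $4$}\label{Local}

The aim of this section is Proposition \ref{Key}, which supplies the hypothesis of Lemma \ref{Polya}. We first express norms modulo $4$ by residues at $Y=0$.

\begin{lem}\label{Norm}
Let $y$ be a root of an Eisenstein polynomial $Y^d-2\epsilon(Y)$ over $\Z_2$, with $\deg\epsilon<d$, and put $\kappa=\epsilon(Y)/Y^d$. For $f\in Y\Z_2[[Y]]$,
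$$
\Nm_{\Q_2(y)/\Q_2}\bigl(1-Tf(y)\bigr)\equiv1+2\sum_{j\ge1}\Res(\kappa f^{j-1}df)\,T^j\pmod4.
$$
\end{lem}

\begin{proof}
We may truncate $f$ to a polynomial. In the basis $1,y,\dots,y^{d-1}$, multiplication by $y$ has matrix $J+2C$. Here $J$ is the nilpotent shift, while $C$ sends $y^{d-1}$ to $\epsilon(y)$ and kills the other basis vectors. Put $h=1-Tf(Y)$. Since $h(J)$ is unipotent and commutes with $J$, expansion to first order gives
$$
\det h(J+2C)\equiv1+2\Tr\bigl(h(J)^{-1}h'(J)\,C\bigr)\pmod 4.
$$
For any series $\varphi$, the trace of $\varphi(J)C$ is the coefficient of $Y^{d-1}$ in $\varphi\epsilon$, namely $\Res(\kappa\varphi\,dY)$. Take $\varphi=h'/h=-\sum T^jf^{j-1}f'$.
\end{proof}

\begin{lem}\label{Residue}
Let $0\ne f\in Y\F_2[[Y]]$, $i\ge0$ and $l\ge1$. Then the residue of $Y^{-2^i}f^l\,df/f$ is $1$ if $\ord_Yf=1$ and $l=2^i$. Otherwise it is $0$.
\end{lem}

\begin{proof}
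For $i=0$, the residue is the constant term of $f^{l-1}f'$. For $i\ge1$ and $l$ odd, the form is $d(Y^{-2^i}f^l)$, so its residue is $0$. The Cartier operator fixes $df/f$, so $\Res(s^2df/f)=\Res(s\,df/f)$ for $s\in\F_2((Y))$. For $i\ge1$ and $l$ even, this reduces $(i,l)$ to $(i-1,l/2)$.
\end{proof}

A \emph{$2$-polynomial} will mean a sum of distinct monomials $Z^{2^i}$. If $\Gamma$ is one, of degree $e$, then $v(\Gamma(t))=e\,v(t)$ whenever $v(t)<0$. Also, for $r\ge0$,
\begin{equation}\label{Almost}
\Gamma(s+t)=\Gamma(s)+\Gamma(t)+O(1-er)\quad\text{if } s,t=O(-r).
\end{equation}

\begin{prop}\label{Key}
Let $\xi$ be a root of an Eisenstein polynomial of degree $n$ over $\Z_2$, where $m/2<n<m$. Suppose that $\beta\in L=\Q_2(\xi)$ satisfies
\begin{equation}\label{BetaW}
\beta=w+w^2/2+O(1),\qquad w=\Theta(\xi).
\end{equation}
Let $P$ be the minimal polynomial of $\beta$ over $\Q_2$, of degree $d$, and put $D=n/d$. Then $\mu=m/D$ is a power of $2$, $d\ge3$ and the following hold.
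\begin{enumerate}[{\rm i)}]
\item If $d\ne\mu-1$, then $4\mid c_j(P)$ for all $j\ge3$.
\item If $d=m-1$, then for $j\ge3$ the class of $c_j(P)$ modulo $4$ depends only on $m$ and $j$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $L'=\Q_2(\beta)$ and $\delta=m/n-1$, so $0<\delta<1$. Then
$$
v(w)=(1+\delta)/2,\qquad v(\beta)=\delta .
$$
Since $d\delta=\mu-d$ is an integer, so is $\mu$. Thus $\mu$ is a power of $2$ and $\delta\ge1/d$. From $\mu/2<d<\mu$ we get $d\ge3$. If $\delta>1/3$, then $v(c_j(P))\ge j\delta>1$ for $j\ge3$ and we are done. Assume that $\delta\le1/3$.

We first replace $w$ by an element of $L'$ of a similar shape, and then compute a norm from $L'$.

\smallskip
\emph{Step 1: a simpler $w$.} Put $z=1/\xi$. The polynomial $\Lambda^2-\Lambda-Z^m+Z$ has even coefficients and degree at most $m$. Evaluate it at $z$, multiply by $\xi^m$ and use $\xi^{m-1}=O(1)$ to obtain
$$
\Theta(\xi)\Lambda(z)=1+\Theta(\xi)+O(1).
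$$
Hence $\Theta(\xi)=1/\Lambda(z)+O(1+\delta)$. A change of $O(1)$ in $w$ changes $w+w^2/2$ by $O(1)$. We may therefore take $w=1/\Lambda(z)$ in \eqref{BetaW}.

\smallskip
\emph{Step 2: the conjugates of $z$ over $L'$ are close to $z$.} Let $z'$ be such a conjugate and let $w'=1/\Lambda(z')$. By \eqref{BetaW},
$$
(w'-w)(w'+w+2)=O(2).
$$
The two factors differ by $O(1)$, so $w'-w=O(1)$. It follows that $\Lambda(z')-\Lambda(z)=O(-\delta)$. By \eqref{Almost} with $r=1/n$, we have $\Lambda(z'-z)=O(-\delta)$. Therefore
\begin{equation}\label{Close}
z'-z=O(-2\delta/m).
\end{equation}

\smallskip
\emph{Step 3: the minimal polynomial of $z$ over $L'$.} The minimal polynomial of $\xi$ over $L'$ is Eisenstein. So that of $z$ has the form
$$
H(Z)=\sum_{j=1}^Db_jZ^j-1/y,
$$
where $b_D=1$, the $b_j$ are integers of $L'$ and $y$ is a uniformizer of $L'$. For $1\le i\le D$, the coefficient of $t^i$ in $H(z+t)$ is
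$$
\sum_{j=i}^D\binom ji b_jz^{j-i}=O(-2\delta/\mu),
$$
by \eqref{Close}. The non-zero terms have distinct valuations modulo $\frac1d\Z$, so each of them is $O(-2\delta/\mu)$.

Suppose that $b_j$ is a unit and $j$ is not a power of $2$. Take for $i$ the largest power of $2$ dividing $j$. Then $\binom ji$ is odd and $j\le\frac32(j-i)$, so $z^j=O(-3\delta/\mu)$. Every $b_j$ is congruent to $0$ or $1$ modulo $y$, and $yz^j=O(0)$. Hence there is a $2$-polynomial $\Lambda_0$ of degree $D$ such that
\begin{equation}\label{Lambda0}
\Lambda_0(z)=1/y+s,\qquad s=O(-3\delta/\mu).
\end{equation}
Note also that $s=O(-1/d)$, since $\Lambda_0(z)$ and $1/y$ have valuation $-1/d$.

\smallskip
\emph{Step 4: descent to $L'$.} Division of additive polynomials over $\F_2$ gives
$$
\Lambda=\Lambda_1\circ\Lambda_0+\Lambda_2+2\Lambda_3 \quad\text{in }\Z[Z].
$$
Here $\Lambda_1$ is a $2$-polynomial of degree $\mu/2$, $\deg\Lambda_2<D$ and $\deg\Lambda_3\le m/2$. At $z$, the last two terms are $O(-1/d)$, hence $O(-\delta)$. By \eqref{Lambda0} and \eqref{Almost} with $r=1/d$,
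$$
1/w=\Lambda(z)=\Lambda_1(1/y)+O(-3\delta/2).
$$
Put $w_1=1/\Lambda_1(1/y)$ and $\beta_1=w_1+w_1^2/2$. Both are in $L'$, and $v(w_1)=v(w)$. Thus $w-w_1=O(1-\delta/2)$, and so $\beta-\beta_1=O(1-\delta)$.

The coefficients of $T^j$ in the norms of $1-T\beta$ and $1-T\beta_1$ from $L'$ to $\Q_2$ therefore differ by $O(1-\delta+(j-1)\delta)$. They lie in $\Z_2$, so for $j\ge3$ they agree modulo $4$.

\smallskip
\emph{Step 5: the residues.} Attach $\kappa$ to $y$ as in Lemma \ref{Norm}, so that $\kappa(y)=\frac12$. Put
$$
\Psi=\Lambda_1(1/Y),\qquad f=\Psi^{-1}+\kappa\Psi^{-2}.
$$
Then $\beta_1=f(y)$. Since $\mu-d<\mu/2$, the series $f$ is $Y^{\mu-d}$ times a unit of $\Z_2[[Y]]$. Modulo $2$, we have $\kappa=f\Psi^2+\Psi$. For $j\ge3$, Lemma \ref{Norm} now gives
\begin{equation}\label{cj}
\tfrac12c_j(P)\equiv\Res\bigl((f^{j+1}\Psi^2+f^j\Psi)\,df/f\bigr)\pmod2.
\end{equation}
Over $\F_2$, both $\Psi$ and $\Psi^2$ are sums of monomials $Y^{-2^i}$. If $\mu-d\ge2$, the residue vanishes by Lemma \ref{Residue}, which proves (i). If $d=m-1$, then $D=1$, $\Lambda_1=\Lambda$ and $\ord_Yf=1$. The same lemma then evaluates \eqref{cj} in terms of $m$ and $j$ alone, which proves (ii).
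\end{proof}

\section{The Galois algebra and Frobenius at $2$}\label{Algebra}

For the moment, let $A$ be any prosaic abelian variety, and let $N$ be an odd integer divisible by its bad primes.

\begin{Not}\label{R}
Put $W=\Z_2\oplus\Z_2(1)\oplus T_2(A)$. Let $R\subseteq\End_{\Z_2}W$ be the $\Z_2$-span of the image of $G_\Q$, and let $\Omega$ be the field cut out by $G_\Q\to(R/2R)^\times$. A \emph{constituent} of $A$ is an irreducible summand of $T_2(A)\otimes\Qb$.
\end{Not}

By Faltings \cite{Fa}, $T_2(A)\otimes\Qb$ is semisimple, with commutant $\End A\otimes\Qb$. By semistability, $(\sigma-1)^2=0$ on $W$ for $\sigma\in\cI_\ell$ and $\ell$ odd. Over $\Z_2$, the group scheme $A[2]$ is filtered by copies of $\Z/2\Z$ and $\boldsymbol\mu_2$, so $A$ is ordinary at $2$. Hence each constituent $V$ has a $\cD_2$-stable subspace $V^0$ such that $\cI_2$ acts by $\chi$ on $V^0$ and trivially on $V/V^0$.

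The next lemma passes from fields of $2$-torsion points to the whole Tate module. A related passage is made in \cite[Lemma 4.6]{BK1}.

\begin{lem}\label{Span}
Under left multiplication, $R/2R$ is the Galois module of a finite flat subquotient, over $\Z[\frac1N]$, of a power of $\Z/2^n\Z\times\boldsymbol\mu_{2^n}\times A[2^n]$ for some $n$. Its field of points is $\Omega$. Any subset of $G_\Q$ that maps onto $\Gal(\Omega/\Q)$ spans $R$ over $\Z_2$.
\end{lem}

\begin{proof}
Under left multiplication, $\End_{\Z_2}W$ is a power of $W$. For large $n$, we have $R\cap2^n\End_{\Z_2}W\subseteq2R$, so $R/2R$ is a subquotient of a power of $W/2^nW$. Schematic closure provides the group scheme. An element of $G_\Q$ acts trivially on $R/2R$ exactly when its image there is $1$. The last claim follows from Nakayama's Lemma.
\end{proof}

\begin{lem}\label{RM}
Suppose that $A$ is simple of dimension $g$ and its constituents have dimension at most $2$. Then they have dimension $2$ and multiplicity $1$, and $F=\End A\otimes\Q$ is a totally real field of degree $g$.
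\end{lem}

\begin{proof}
For a constituent $V$, the character $\det V$ is unramified at odd primes and is an integral power of $\chi$ on $\cI_2$. So it is that power of $\chi$ on $G_\Q$. By the Weil bound, $\dim V=2$ and $\det V=\chi$.

If $n_V$ is the multiplicity of $V$, then $g=\sum n_V$ and $\dim F=\sum n_V^2$. By \cite{Fo}, $A$ has a bad prime. The division algebra $F$ acts on the rational character group of the torus at that prime, whose dimension is between $1$ and $g$. Hence $\dim F\le g$, every $n_V$ is $1$ and $F$ is a field of degree $g$.

Since $V\simeq V^\vee(1)$ has multiplicity $1$, the Weil pairing of a polarization is non-degenerate on $V$. As $F$ acts on $V$ by scalars, the Rosati involution is trivial, so $F$ is totally real.
\end{proof}

In this situation, $a(A)=\pi+2/\pi$ is the trace of Frobenius at $2$ in the compatible system of $2$-dimensional representations attached to $(A,F)$. It is an integer of $F$, with all conjugates in $[-2\sqrt2,2\sqrt2]$.

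We return to one bad prime $p$, with $m=h_2/2$. The representation $\rho$ below is akin to the universal deformation in \cite{CE}, but its construction does not involve modular forms.

\begin{prop}\label{Frob}
Let $A_1,\dots,A_r$ be pairwise non-isogenous varieties satisfying \eqref{Hyp} for the same $p$, of dimensions $g_i$. Then $F_i=\End A_i\otimes\Q$ is totally real of degree $g_i$, and $\sum g_i<m$. Furthermore, there are pairwise coprime, separable, distinguished polynomials $G_i\in\Z_2[X]$, isomorphisms $F_i\otimes\Q_2\simeq\Q_2[X]/(G_i)$ and a single polynomial
$$
U\in1+\Theta+2X\Z_2[X]
$$
such that $a(A_i)$ corresponds to $U+2/U$ for every $i$.
\end{prop}

\begin{proof}
Use Notation \ref{R} for $A=\prod A_i$. By Lemma \ref{Span} and Proposition \ref{CFT}(iii), $\Omega\subseteq M$. Choose $\gamma\in\cI_2$ with $\chi(\gamma)=-1$ and $\sigma\in\cI_p$ with $\sigma(\sqrt p)=-\sqrt p$. By Proposition \ref{CFT}(i), their restrictions generate $\Gal(M/\Q)$, and $\tau=\gamma\sigma$ restricts to a generator of $\Gal(M/K)$. So $R$ is generated as a $\Z_2$-algebra by $\gamma$ and $\nu=\sigma-1$.

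In $R$, we have $\nu^2=0$. Since $A$ is ordinary at $2$, also $(\gamma+1)(\gamma-1)=0$. It follows that $x=\gamma\nu+\nu\gamma$ is central. On a constituent $V$, it acts by a scalar $\xi$. Choose $0\ne e_1\in V$ with $\nu e_1=0$ and put $e_2=(\gamma-1)e_1$. Then
\begin{equation}\label{Basis}
\gamma e_1=e_1+e_2,\quad \gamma e_2=-e_2,\quad \nu e_1=0,\quad \nu e_2=\xi e_1.
\end{equation}
So $e_1,e_2$ span $V$, and Lemma \ref{RM} applies to each $A_i$. In particular, $e_1,e_2$ is a basis, $\xi$ determines $V$, and $\xi\neq0$ by irreducibility.

Let $G_i$ be the minimal polynomial of $x$ on $T_2(A_i)$. Different $A_i$ have no constituent in common. So the $G_i$ have degree $g_i$, the product $XG_1\cdots G_r$ is separable, and $F_i\otimes\Q_2=\Q_2[X]/(G_i)$. The ring $R/2R$ is a quotient of the group algebra of a $2$-group over $\F_2$, and $x$ comes from the augmentation ideal. Thus $x$ is nilpotent modulo $2$ and the $G_i$ are distinguished.

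The representation $\Q_2\oplus\Q_2(1)$ also has a basis satisfying \eqref{Basis}, with $\xi=0$. Embed
$$
\cS=\Z_2[X]/(XG_1\cdots G_r)
$$
in a product of copies of $\Qb$ by evaluation at the roots. The product of the corresponding representations is a homomorphism $\rho\colon R\to\mathrm M_2(\cS)$, because the generators of $R$ map to
$$
\rho(\gamma)=\begin{pmatrix}1&0\\1&-1\end{pmatrix},\qquad
\rho(\sigma)=\begin{pmatrix}1&X\\0&1\end{pmatrix}.
$$
In each of these representations, $V^0$ is the $(-1)$-eigenspace of $\gamma$, spanned by $e_2$. So $\rho(\cD_2)$ is lower triangular, and its upper left entry is an unramified character. Let $u\in\cS$ be its value at Frobenius. Then $u(0)=1$. On the \'etale quotient of $T_2(A_i)$, the endomorphism $\pi$ acts as $u$, so $a(A_i)$ corresponds to $u+2/u$.

Modulo $2$, the representation $\rho$ factors through $\Gal(M/\Q)$. By Proposition \ref{CFT}(ii), the element $\tau^m$ of order $4$ in $\Gal(M/K)$ is the restriction of a Frobenius element of $\cD_2$. Now $\rho(\tau)$ reduces to the matrix in Lemma \ref{Power}. Hence
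$$
X^m=0\quad\text{and}\quad u=1+\Theta\qquad\text{in } \cS/2\cS=\F_2[X]/(X^{1+\sum g_i}).
$$
The first equation gives $\sum g_i<m$. By the second, $u-1-\Theta=2s$ with $s\in\cS$. Since $s(0)=0$, we have $s\in X\cS$, so $u$ has a lift $U$ of the required form.
\end{proof}

\section{Application to varieties bad at one prime}\label{OnePrime}

Keep the notation of Proposition \ref{Frob}. We first treat the varieties with $a=-1$.

\begin{lem}\label{Minus}
Let $G_-$ be the product of those $G_i$ for which $a(A_i)=-1$. Then $\deg G_-\le m/2$ and $G_-$ has at most two irreducible factors. If $0<\deg G_-<m/2$, then $G_-$ is Eisenstein.
\end{lem}

\begin{proof}
Let $u_0\in\Z_2^\times$ be the unit root of $Z^2+Z+2$. Since $(u_0-1)(u_0+2)=-4$, we have $v(u_0-1)=2$. By Weierstrass preparation, $U-u_0$ is a unit of $\Z_2[[X]]$ times a distinguished polynomial $\Pi$ of degree $m/2$, with $v(\Pi(0))=2$. Each root $\xi$ of $G_-$ satisfies $U(\xi)=u_0$, so $G_-$ divides $\Pi$. The claims follow because every non-constant monic factor of $\Pi$ has even constant term.
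\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Apply Proposition \ref{Frob} to $A$ alone and write $G=G_1$. The embeddings of $F$ in $\Qb$ correspond to the roots $\xi$ of $G$. Put
$$
\beta=(a^2-1)/2,
$$
and let $Q$ be its minimal polynomial over $\Q$. By the Weil bound, the roots of $Q$ lie in $[-\frac12,\frac72]$.

At a root $\xi$, write $u=U(\xi)=1+w$. Then $w=\Theta(\xi)+O(1+v(\xi))$. Since $v(\xi)\ge1/g>1/m$, we have $v(w)>\frac12$. From $a=u+2/u$, we obtain
\begin{equation}\label{Beta}
\beta=w+w^2/2+O(2),\qquad a+1=(w^2+3w+4)/u.
\end{equation}
So $v(\beta)>0$ in every embedding. Hence $Q$ is in $\Z[X]$ and is distinguished.

Suppose that $v(\xi)\le2/m$ and that $\xi$ has degree $n$ over $\Q_2$. Then $n\,v(\xi)$ is a positive integer less than $2$. So $\xi$ is a root of an Eisenstein factor of $G$ of degree $n\ge m/2$. Call such a factor \emph{long}. There is at most one, since $g<m$. At every root not belonging to a long factor, $v(w)>1$, so that
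\begin{equation}\label{Short}
v(\beta)>1,\qquad v(a+1)>1.
\end{equation}

\emph{Case 1: there is no long factor.} By \eqref{Short}, $4\mid c_j(Q)$ for all $j\ge1$. Lemma \ref{Polya} gives $Q=X$, so $a=\pm1$. Then $a=-1$ by \eqref{Short}. By Lemma \ref{Minus}, $4g\le h_2$, and $2$ is totally ramified in $F$ if the inequality is strict.

\smallskip
\emph{Case 2: there is a long factor of degree $m/2$.} At its roots, $v(w)=1$. The residue field is $\F_2$, so $v(w+2)>1$. By \eqref{Beta}, $v(\beta)>1$ and $v(a+1)=1$. Again $Q=X$, but now $a=1$. By \eqref{Short}, $G$ has no other factor. Thus $g=m/2$, the prime $2$ is totally ramified in $F$ and (ii) holds with $k=1$.

\smallskip
\emph{Case 3: there is a long factor of degree $n>m/2$.} At a root of this factor, Proposition \ref{Key} applies to $\beta$, and we use its notation. Over $\Z_2$, we have $Q=PP'$, where the roots of $P'$ have valuation greater than $1$ by \eqref{Short}. Hence $c_j(Q)\equiv c_j(P)\bmod4$ for all $j$. As $Q$ is irreducible over $\Q$ of degree at least $d\ge3$, Lemma \ref{Polya} and Proposition \ref{Key}(i) force $d=\mu-1$. Equivalently, $n=m-D$.

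Exactly $D$ embeddings of $F$ in $\Qb$ send $\beta$ to a given root of $P$. So $[F:\Q(\beta)]=D$, and $D$ divides $g$. Since $D$ divides $m$ and $m-D\le g<m$, we find that $g=m-D$. Thus $G$ is Eisenstein and $2$ is totally ramified in $F$. Writing $\mu=2^k$, we have $k\ge2$, $2g=(1-2^{-k})h_2$ and $\deg Q=2^k-1$.

Finally, let $k=2$. Then $Q$ is a cubic whose roots have valuation $\frac13$, so $c_3(Q)\equiv2\bmod4$. The Eisenstein cubic
$$
Q_0=X^3-4X^2+2X+2
$$
has discriminant $148$. Its signs at $-\frac12,0,2,\frac72$ alternate, so its roots lie in $[-\frac12,\frac72]$. By \eqref{Add}, Lemma \ref{Polya} applies to $QQ_0$ and gives $Q=Q_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Two}]
Let $A_1,\dots,A_r$ be as in Proposition \ref{Frob}, so that $\sum g_i<m$. If $a(A_i)\ne-1$, then $g_i\ge m/2$ by Theorem \ref{Main}. So there is at most one such $i$. By Lemma \ref{Minus}, at most two of the $A_i$ have $a=-1$. If there are two, then $G_-$ is reducible and their dimensions add up to $m/2$. This leaves no room for a variety with $a\ne-1$. Hence $r\le2$.

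For $p=113=7^2+64$, there is a Neumann--Setzer curve and also a simple prosaic surface \cite[Rem.~5.11]{BK}.
\end{proof}

Equality in the bound of \cite{BK} is rigid, in the following sense.

\begin{cor}\label{Rigid}
For each $g$, at most one field $F$, up to isomorphism, arises from varieties satisfying \eqref{Hyp} and $2g+2=h_2$, as $p$ ranges over all primes.
\end{cor}

\begin{proof}
We may assume that $g\ge3$. Case 3 above applies with $D=1$, so $F=\Q(\beta)$ and $Q=P$. If $Q$ and $Q'$ come from two such varieties, then $4\mid c_j(QQ')$ for $j\ge3$, by Proposition \ref{Key}(ii) and \eqref{Add}. Lemma \ref{Polya} gives $Q=Q'$.
\end{proof}

\begin{Rem}
The three examples with $g\ge2$ in \cite[Rem.~5.11]{BK} fall into three different cases of Theorem \ref{Main}:
$$
\begin{array}{|c|c|c|l|}
\hline
p&g&h_2&\text{case}\\
\hline
1201&2&16&\text{(i)}\\
113&2&8&\text{(ii)},\ k=1\\
41&3&8&\text{(ii)},\ k=2\\
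\hline
\end{array}
$$
The first and last rows are forced by $g$ and $h_2$. For $p=113$, the elliptic curve has $a=-1$, so Lemma \ref{Minus} rules out $a=-1$ for the surface.
\end{Rem}

\begin{Rem}\label{Open}
In case (ii) with $k\ge3$, the polynomial $Q$ is Eisenstein of degree $2^k-1$, so it fails the congruence in Lemma \ref{Polya}. Its roots lie in an interval of length exactly $4$. A shorter interval contains only finitely many complete sets of conjugate algebraic integers, and a longer one contains infinitely many \cite{Ro}. As far as we know, the question is open for $[-\frac12,\frac72]$. Finiteness would bound $k$ absolutely.
\end{Rem}

\section{Varieties bad at two primes}\label{TwoPrimes}

Here the algebra $R$ may need three generators, and we use a decomposition group in place of \eqref{Basis}. A similar argument, showing that a decomposition group exhausts a Galois $2$-group, appears in \cite[\S2]{BK2}.

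\begin{proof}[Proof of Theorem \ref{Pair}]
Let $A$ be simple and prosaic, with good reduction outside $pq$. With $\Omega$ as in Notation \ref{R}, put $\Omega_0=\Q(i,\sqrt p,\sqrt q)$ and $\Omega_1=\Omega\,\Omega_0$. By Lemma \ref{Span}, $\Omega_1/\Q$ is a Galois $2$-extension, unramified outside $\{2,p,q,\infty\}$, with ramification index $2$ at $p$ and at $q$. Fontaine's bound \cite{Fo} for group schemes killed by $2$ says that the ramification groups of $\Omega$ at $2$ of upper index greater than $1$ are trivial, in Serre's numbering. The same holds for $\Omega_0$, hence for $\Omega_1$. So $\sqrt2\notin\Omega_1$, and every quadratic subfield of $\Omega_1$ lies in $\Omega_0$.

Define a quadratic field $E$ and a prime $\ell$ as follows:
$$
\begin{array}{|c||c|c|c|c|}
\hline
&\text{(a)}&\text{(b)}&\text{(c)},\ q\equiv5\bmod 8&\text{(c)},\ q\equiv3\bmod 8\\
\hline
E&\Q(\sqrt{-p})&\Q(\sqrt{-p})&\Q(\sqrt{-pq})&\Q(\sqrt{pq})\\
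\ell&q&2&2&2\\
\hline
\end{array}
$$
In each case, $\ell$ splits in $E$ and $[\Q_\ell(i,\sqrt q):\Q_\ell]=4$. So $E$ is the decomposition field of $\ell$ in $\Omega_0$.

We claim that every quadratic extension $E(\sqrt\alpha)$ inside $\Omega_1$ lies in $\Omega_0$. Let $n$ be the squarefree part of $\Nm\alpha$. Since $\sqrt n\in\Omega_1$, the integer $n$ divides $pq$. An odd prime of $E$ that is ramified over $\Q$ is unramified in $\Omega_1/E$, so $\alpha$ has even valuation there. Hence $n\in\{\pm1,\pm q\}$ in cases (a) and (b), and $n=\pm1$ in case (c). As $n$ is a norm from $E$ and $p$ ramifies in $E$, we have $(n/p)=1$. In cases (a) and (b), $n$ is also positive. Thus $n=1$ in all cases. By Hilbert's Theorem 90, $\alpha\in\Q^\times E^{\times2}$, which proves the claim.

The image of $\cD_\ell$ therefore lies in no maximal subgroup of the $2$-group $\Gal(\Omega_1/E)$, so it is that whole group. Let $R_\ell\subseteq R$ be the span of $\cD_\ell$, and choose $s\in G_\Q$ acting non-trivially on $E$. By Lemma \ref{Span},
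$$
R=R_\ell+sR_\ell.
$$

Let $V$ be a constituent of $A$. It has a non-zero $\cD_\ell$-stable subspace on which $\cI_\ell$ acts by scalars. Indeed, for $\ell=q$ take the inertia invariants, and for $\ell=2$ take $V^0$, or $V$ if $V^0=0$. An eigenvector $e$ of a Frobenius element in this subspace is an eigenvector for all of $\cD_\ell$. So $V$ is spanned by $e$ and $se$. By Lemma \ref{RM}, $\End A\otimes\Q$ is a totally real field of degree $\dim A$.

By Ribet \cite{Ri} and Khare--Wintenberger \cite{KW}, such a variety is isogenous to the variety attached to a newform of weight $2$ and trivial character. By semistability and Carayol's theorem \cite{Ca}, the level of that newform divides $pq$.
\end{proof}

\end{document}
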